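# The numerical index of $L_p$: dependence on the dimension and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets, Martín and Payá asked in 2006 whether $n(\ell_p)=n(\ell_p^2)$. We show that for complex scalars the answer is negative for every $1<p<\infty$, $p\ne2$. We also determine the first-order asymptotics of $n(L_p)$, real and complex, at each of the exponents $1,2,\infty$. Finally, we find the best constant comparing the numerical radius of a real matrix on $\ell_p^m$ with that of its complexification.

## 1. Introduction

Let $1<p<\infty$, $q=p/(p-1)$, and $\mathbb K=\mathbb R$ or $\mathbb C$. We write $\langle x,y\rangle=\sum x_jy_j$ for the bilinear pairing, and $Jz=|z|^{p-2}\bar z$ coordinatewise, with $J0=0$. An operator $T$ on $\ell_p^m$ or $L_p$ has numerical range and numerical radius
$$W(T)=\{\langle Tz,Jz\rangle:\|z\|=1\},\qquad v(T)=\sup\{|\lambda|:\lambda\in W(T)\}.$$
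The numerical index of the space is $n=\inf\{v(T):\|T\|=1\}$. Put
$$n_{\mathbb K}(p,m)=n(\ell_p^m(\mathbb K)),\qquad n_{\mathbb K}(p)=\inf_m n_{\mathbb K}(p,m).$$
The sequence $n_{\mathbb K}(p,m)$ is nonincreasing in $m$, and every infinite-dimensional $L_p(\mu)$ has index $n_{\mathbb K}(p)$ ([EK], [MMPR, Proposition 6.1]). The problem of computing these numbers goes back to [DMPW].

### Previous results

Let
$$M_p=\max_{0\le t\le1}\frac{|t-t^{p-1}|}{1+t^p},\qquad \kappa_p=p^{-1/p}q^{-1/q}.$$
These are the numerical radii of the real quarter-turn rotation and of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ on $\ell_p^2$. Martín, Merí and Popov [MMP2] conjectured that $n_{\mathbb R}(p)=M_p$ and $n_{\mathbb C}(p)=\kappa_p$.

- Chiclana [Ch] proved $n_{\mathbb R}(p,2)=M_p$.
- Colbrook, in a manuscript reported in [Pe], proved $n_{\mathbb R}(p,3)<M_p$ for $p\neq2$.
- Perelmuter [Pe] proved $n_{\mathbb C}(p,2)<\kappa_p$ for $p\ne2$.

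So both conjectured values are wrong. The first two results also answer the question whether $n(\ell_p)=n(\ell_p^2)$ [KMP, Problem 4] for real scalars. The third leaves the complex case open, since its example is two-dimensional.

The best dimension-free lower bounds that I know of are the general bound $n_{\mathbb C}(p)\ge1/e$, which comes from [BK], and $n_{\mathbb R}(p)\ge\kappa_pM_p/6$ [MMP2]. Bounds tending to $1$ as $p\to1,\infty$ were obtained in [MMP2] for rank-one and narrow operators. For a real matrix $T$, write $v_{\mathbb R}(T)$ and $v_{\mathbb C}(T)$ for its numerical radii on real and complex $\ell_p^m$. The proofs in [MMP1] give $v_{\mathbb R}(T)\ge\frac1{12}M_p\,v_{\mathbb C}(T)$.

### New results

Write $p^*=\max(p,q)$.

**Theorem A.** For every $1<p<\infty$ with $p\ne2$,
$$n_{\mathbb C}(p)\le n_{\mathbb C}(p,4)<n_{\mathbb C}(p,2).$$
Moreover, if $p^*$ is large enough, then $n_{\mathbb C}(p)<n_{\mathbb C}(p,m)$ for all $m\le\sqrt{p^*}/(\log p^*)^4$.

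This settles the complex case of [KMP, Problem 4]. It also shows that no fixed dimension can replace $2$ in that problem.

**Theorem B.** Let $c_0=\max_{0<t\le1}\frac{t\log(1/t)}{1+t^2}=0.3313\ldots$. As $p\to2$,
$$n_{\mathbb C}(p)=\frac12-\frac{|p-2|}{8e}+o(|p-2|),\tag{B1}$$
$$n_{\mathbb R}(p)=c_0|p-2|+O(|p-2|^2).\tag{B2}$$
As $p\to1$ or $p\to\infty$,
$$n_{\mathbb R}(p)=1-\frac{\log p^*}{p^*}+O\Big(\frac1{p^*}\Big),\tag{B3}$$
$$n_{\mathbb C}(p)=1-\frac32\,\frac{\log p^*}{p^*}+O\Big(\frac{\log\log p^*}{p^*}\Big).\tag{B4}$$

Thus the real conjecture is correct to first order at all three exponents, and the complex one fails to first order at all three. Hilbert space is a strict local maximum of the complex index. For large $p^*$, the real index exceeds the complex one.

**Theorem C.** Every real matrix $T$ acting on $\ell_p^m$ satisfies
$$v_{\mathbb R}(T)\ge M_p\,v_{\mathbb C}(T),\tag{C1}$$
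and $M_p$ is the best constant for every $m\ge2$. Moreover, for all $p$,
$$n_{\mathbb C}(p)\ge\tfrac12e^{-1/16}>0.469,\qquad n_{\mathbb R}(p)\ge M_p\,n_{\mathbb C}(p).\tag{C2}$$

The exact value of $n_{\mathbb K}(p)$ at a fixed $p\ne2$ remains open.

### Method

The proof of Proposition 1 can be phrased in the language of Kadets, Martín, Merí, Pérez and Quero [KMMPQ], who study the space of operators at an arbitrary norm-one operator $G$, rather than at the identity. The numerical radius with respect to $G$,
$$v_G(D)=\lim_{\varepsilon\downarrow0}\max_{|\tau|=1}\frac{\|G+\varepsilon\tau D\|-1}{\varepsilon},$$
is computed by the elementary tensors that norm $G$ [KMMPQ, Lemmas 3.2 and 3.4]. For Theorem A we take a diagonal operator $G$, of a kind also considered in their Section 6.1. We find a direction $D$ with $v_G(D)>0$ that vanishes on every state at which $v(G)$ is attained.

The lower bounds resemble their dual description of the index [KMMPQ, Proposition 2.5]: one represents an elementary tensor by states $z\otimes Jz$. We use analytic discs and independent random coordinates for this.

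Transposition preserves norms and numerical radii. Hence $n_{\mathbb K}(p,m)=n_{\mathbb K}(q,m)$ and $M_p=M_q$. The case $p=2$ is classical. **From now on $p>2$, and $\delta=1-2/p\in(0,1)$.**

## 2. Two dimensions do not suffice

Scalars are complex in this section. Put $\Sigma(T)=\{\lambda\in W(T):|\lambda|=v(T)\}$.

**Proposition 1.** If $T$ acts on $\ell_p^m$, $\|T\|=1$, and $\Sigma(T)$ is finite, then $n_{\mathbb C}(p,2m)<v(T)$.

*Proof.* Let $v=v(T)>0$. Choose $|w|=1$ with $\Sigma(T)\cap w\Sigma(T)=\emptyset$. On $\ell_p^m\oplus_p\ell_p^m$ define
$$G(z_1,z_2)=(Tz_1,wTz_2),\qquad D(z_1,z_2)=(0,wTz_1).$$
For a unit vector $z=(z_1,z_2)$, the number $\langle Gz,Jz\rangle$ is a convex combination of a point of $W(T)$ and a point of $wW(T)$, with weights $\|z_1\|^p$ and $\|z_2\|^p$. Thus $v(G)=v$. By strict convexity of the disc and the choice of $w$, the modulus $v$ is attained only when $z_1=0$ or $z_2=0$. At such vectors $\langle Dz,Jz\rangle=0$.

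Let the unit vector $z^\varepsilon$ attain $v(G+\varepsilon D)$. Every cluster point of $z^\varepsilon$ as $\varepsilon\downarrow0$ attains $v(G)$. Therefore
$$v(G+\varepsilon D)\le v+\varepsilon|\langle Dz^\varepsilon,Jz^\varepsilon\rangle|=v+o(\varepsilon).$$

Now take $\|x\|=\|Tx\|=1$ and put $u=2^{-1/p}(x,x)$. The tensor $u\otimes J(Gu)$ norms $G$, and $\langle Du,J(Gu)\rangle=\frac12$. Hence $\|G+\varepsilon D\|\ge1+\varepsilon/2$. For small $\varepsilon>0$ we get $v(G+\varepsilon D)/\|G+\varepsilon D\|<v$. ∎

**Lemma 2.** If $T$ acts on $\ell_p^2$ and $v(T)<\kappa_p\|T\|$, then $\Sigma(T)$ is finite.

*Proof.* Write $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $v=v(T)$. The hypothesis excludes diagonal matrices, and also matrices whose only nonzero entry is $b$ or $c$.

A vector with both coordinates nonzero is a multiple of $(e^{s/p},\omega e^{-s/p})$, where $s\in\mathbb R$ and $|\omega|=1$. The corresponding point of $W(T)$ is
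$$\Lambda(s,\omega)=\frac{k(s)+be^{\delta s}\omega+ce^{-\delta s}\bar\omega}{2\cosh s},\qquad k(s)=ae^s+de^{-s}.$$
As $s\to+\infty$,
$$\Lambda=a+be^{-(1-\delta)s}\omega+ce^{-(1+\delta)s}\bar\omega+O(e^{-2s}).$$
If $|a|=v$, the inequality $|\Lambda|\le v$ forces first $b=0$ and then $c=0$. This is excluded, so $|a|<v$. By symmetry $|d|<v$. Hence the zeros of
$$F(s,\omega)=4\cosh^2s\,\big(v^2-|\Lambda(s,\omega)|^2\big)\ge0$$
have $s$ in a bounded interval. It suffices to show that they are finite in number.

Expanding gives
$$F=C-B\omega-\bar B\omega^{-1}-A\omega^2-\bar A\omega^{-2},$$
where
$$A=b\bar c,\qquad B=be^{\delta s}\bar k+\bar ce^{-\delta s}k,\qquad C=4v^2\cosh^2s-|k|^2-|b|^2e^{2\delta s}-|c|^2e^{-2\delta s}.$$
As $s\to+\infty$, we have $C\sim(v^2-|a|^2)e^{2s}$ and $B=b\bar ae^{(1+\delta)s}+O(e^{(1-\delta)s})$. Thus
$$B=o(C),\qquad \frac{|B|^2}{C}\to\begin{cases}\infty,&ab\neq0,\\0,&ab=0.\end{cases}\tag{1}$$

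*Case $A\ne0$.* Regard $\omega^2F$ as a quartic polynomial in $\omega\in\mathbb C$. Its roots are nonzero and are symmetric, with multiplicity, under $\omega\mapsto1/\bar\omega$.

Suppose it has a multiple root along a sequence $s\to+\infty$. We may choose that root with $|\omega|\le1$. The equations $F=\omega\,\partial_\omega F=0$ give
$$\bar B\omega^{-1}+\bar A\omega^{-2}=C+o(C),\qquad \bar B\omega^{-1}+2\bar A\omega^{-2}=o(C).$$
So $\bar B\omega^{-1}\sim2C$ and $\bar A\omega^{-2}\sim-C$. Then $|B|^2/C\to4|A|$, contradicting (1).

The discriminant is therefore a real-analytic function of $s$ that is not identically zero. It has finitely many zeros in any bounded interval. Since $F\ge0$ on the unit circle, every zero there is a multiple root. This gives finitely many values of $s$, each with finitely many $\omega$.

*Case $A=0$.* After exchanging coordinates if necessary, $c=0$ and $b\neq0$. We have $C\ge2|B|$, with equality whenever $F(s,\cdot)$ has a zero on the circle. By (1), the real-analytic function $C^2-4|B|^2$ is not identically zero. So again only finitely many $s$ occur.

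For each such $s$ there is just one zero $\omega$, unless $B(s)=C(s)=0$. In that event $C'(s)=0$ because $C\ge0$, and then $B'(s)=0$ because $C\geq2|B|$. This gives $k(s)=k'(s)=0$, so $a=d=0$, which is excluded. ∎

*Proof of the first assertion of Theorem A.* We use Perelmuter's inequality $n_{\mathbb C}(p,2)<\kappa_p$, and recall his proof. The matrix $\left(\begin{smallmatrix}\varepsilon(p-1)&0\\1&-\varepsilon\end{smallmatrix}\right)$ has norm at least $(1+\varepsilon^q)^{1/q}$, where $q<2$. Its numerical radius is at most
$$\max_{0\le\lambda\le1}\big(\lambda^{1/p}(1-\lambda)^{1/q}+\varepsilon|p\lambda-1|\big)=\kappa_p+O(\varepsilon^2).$$

By compactness, some norm-one $T$ on $\ell_p^2$ has $v(T)=n_{\mathbb C}(p,2)<\kappa_p$. Lemma 2 and Proposition 1 give $n_{\mathbb C}(p,4)<v(T)$. ∎

The second assertion is proved in Section 5.

## 3. Analytic discs and the complex index near $p=2$

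**Proposition 3.** Let $\beta=\max_{0\le r\le1}(r^2-r^p)$. Then
$$n_{\mathbb C}(p)\ge\lambda_p:=\kappa_p(1+\beta)^{-1/q}.$$

*Proof.* We use classical extremal functions from $H^p$ duality [MR]. For $A\in\mathbb C$ and $|\alpha|<1$, define on the closed unit disc
$$\phi(\zeta)=\frac{\zeta+\alpha}{1+\bar\alpha\zeta},\qquad f_0(\zeta)=A(1+\bar\alpha\zeta)^{2/p},\qquad g_0(\zeta)=(JA)(1+\bar\alpha\zeta)^{2/q}.$$
Let $(f,g)$ be either $(\phi f_0,g_0)$ or $(f_0,\phi g_0)$. On the unit circle,
$$|f|^p=|A|^p|1+\bar\alpha\zeta|^2,\qquad fg=\zeta|f|^p.$$
Hence $g=\zeta Jf$ there, and the mean of $|f|^p$ is $|A|^p(1+|\alpha|^2)$.

The value $(f(0),g(0))$ is $(\alpha A,JA)$ in the first case and $(A,\alpha JA)$ in the second. These values cover all scalar pairs $(x,y)$ with $|x|^p\ne|y|^q$. Use $|\alpha|^2\le|\alpha|^p+\beta$ in the first case and $|\alpha|^2\le|\alpha|^q$ in the second. In both cases the mean of $|f|^p$ is at most $|x|^p+(1+\beta)|y|^q$.

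Apply this construction to each coordinate of $x,y\in\mathbb C^m$. For any matrix $T$, the function $\langle Tf(\zeta),g(\zeta)\rangle$ is analytic. On the circle its modulus is at most $v(T)\|f(\zeta)\|^p$. The mean value property gives
$$|\langle Tx,y\rangle|\le v(T)\big(\|x\|_p^p+(1+\beta)\|y\|_q^q\big).$$
This holds for a dense set of pairs $(x,y)$, hence for all. Take the supremum over $\|x\|_p^p=1/p$ and $(1+\beta)\|y\|_q^q=1/q$. ∎

The maximum defining $\beta$ occurs at $r^{p-2}=1-\delta$. Thus
$$\beta=\delta e^{-\ell},\qquad \ell=\frac{1-\delta}{\delta}\log\frac1{1-\delta}\le\sqrt{1-\delta},$$
where we used $\log(1/u)\le(1-u)/\sqrt u$ for $0<u<1$. Since $\log u\ge1-1/u$,
$$2\log(2\lambda_p)=-\delta\ell+(1+\delta)\log\frac{1+\delta}{1+\beta}\ge-\delta(e^{-\ell}-1+\ell)\ge-\frac{\delta\ell^2}2\ge-\frac18.$$
This proves the first bound in (C2).

*Proof of (B1).* As $p\downarrow2$, we have $\kappa_p=\frac12+O(\delta^2)$ and $\beta=\delta/e+O(\delta^2)$. Therefore
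$$\lambda_p=\frac12-\frac{p-2}{8e}+O((p-2)^2),$$
which is the required lower bound.

For the upper bound, fix $N\ge2$ and put $r=e^{-1/2}$, $\omega=e^{2\pi i/N}$. The vectors
$$x=\Big(\sqrt{1-r^2},\frac r{\sqrt N},\dots,\frac r{\sqrt N}\Big),\qquad y=\Big(0,\frac{\omega}{\sqrt N},\dots,\frac{\omega^N}{\sqrt N}\Big)$$
are orthonormal in $\ell_2^{N+1}$. Let $Tz=\langle z,x\rangle y$. On $\ell_p^{N+1}$ it has norm $\|x\|_q\|y\|_p$. Its numerical radius $v_p$ is the maximum over the Euclidean unit sphere of
$$\Phi(p,z)=|\langle z,x\rangle|\,\big|\langle y,|z|^{p-2}\bar z\rangle\big|\,/\,\|z\|_p^p.$$

The function $\Phi(2,\cdot)$ has maximum $\frac12$, attained exactly on
$$K=\{\tau(x+\sigma y)/\sqrt2:|\tau|=|\sigma|=1\}.$$
No vector in $K$ has a zero coordinate, so $\log\Phi$ is smooth near $\{2\}\times K$. Maximizers of $\Phi(p,\cdot)$ approach $K$ as $p\downarrow2$. The mean value theorem in $p$ therefore gives
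$$\log(2v_p)\le(p-2)\Big(\max_{z\in K}\partial_p\log\Phi(2,z)+o(1)\Big).$$

At $z=(x+\sigma y)/\sqrt2$ we have $\langle y,\bar z\rangle=\bar\sigma/\sqrt2$. Hence
$$\partial_p\log\Phi(2,z)=\sum_j\big(|y_j|^2+\operatorname{Re}(\sigma x_jy_j)-|z_j|^2\big)\log|z_j|=\frac12\sum_j(|y_j|^2-x_j^2)\log|x_j+\sigma y_j|.$$
Also, with $0\log0=0$,
$$\partial_p\log(\|x\|_q\|y\|_p)\big|_{p=2}=\frac12\sum_j\big(|y_j|^2\log|y_j|-x_j^2\log x_j\big).$$
The first derivative minus the second equals
$$\frac{1-r^2}{2N}\log\prod_{j=1}^N|r+\sigma\omega^j|+\frac{r^2\log r}{2}\le\frac{\log2}{2N}-\frac1{4e},$$
because the product is $|r^N-(-\sigma)^N|\le2$. Since $N$ is arbitrary,
$$\limsup_{p\downarrow2}\frac{\log(2n_{\mathbb C}(p))}{p-2}\le-\frac1{4e}.$$
This matches the lower bound. ∎

## 4. Sharp complexification and the real index near $p=2$

Write $M=M_p\in(0,1)$, and choose $t\in(0,1)$ with $t-t^{p-1}=M(1+t^p)$. By the definition of $M$, all real $a,b$ satisfy
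$$h(a,b):=b\,Ja-M|a|^p\le a\,Jb+M|b|^p,\tag{2}$$
with equality at $a=b/t$ and at $a=-tb$. Define
$$H(a,b)=\begin{cases}a\,Jb+M|b|^p,& b\ne0\text{ and }-t\le a/b\le1/t,\\ h(a,b),&\text{otherwise.}\end{cases}$$
Then $H$ is continuous, $H\ge h$, and $H(ca,cb)=|c|^pH(a,b)$ for real $c$.

**Lemma 4.**

1. For all $a,b$ there is a random variable $Z$, taking at most two values, with $\mathbb EZ=a$ and $\mathbb Eh(Z,b)=H(a,b)$.
2. $H(a,\cdot)$ is convex.
3. $H(b,-a)=-H(a,b)$.
4. $H(a,b)\ge H(a,-b)$ whenever $ab\ge0$.

*Proof.* (1) In the first region of the definition, let $Z$ take the values $b/t$ and $-tb$ with mean $a$, and use equality in (2). Otherwise let $Z=a$.

(2) We have $H(0,b)=M|b|^p$, so by homogeneity it suffices to treat $a=1$. The function $H(1,b)$ equals $b-M$ on $[-1/t,t]$ and $g(b)=Jb+M|b|^p$ elsewhere. By (2), $g(b)-(b-M)$ has minimum $0$ at both endpoints. So $H(1,\cdot)$ is $C^1$ and $g''(-1/t)\ge0$. The formula
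$$g''(b)=(p-1)|b|^{p-3}\big((p-2)\operatorname{sgn}b+pM|b|\big)$$
now shows that $g''\ge0$ on both outer intervals.

(3) The rotation $(a,b)\mapsto(b,-a)$ interchanges the two regions, up to their common boundary. Also $h(b,-a)=-(a\,Jb+M|b|^p)$.

(4) It suffices to take $a=1$ and $b\ge0$. If $b\le1/t$, then $H(1,-b)=-b-M\le h(1,b)\le H(1,b)$. If $b>1/t$, then $H(1,b)-H(1,-b)=2b^{p-1}$. ∎

For $\xi\in\mathbb C$ put
$$\Theta(\xi)=\frac1{2\pi}\int_0^{2\pi}H\big(\operatorname{Re}e^{i\theta},\operatorname{Re}(\xi e^{i\theta})\big)\,d\theta.$$
This function is convex, $\Theta(0)<0$, and $\Theta(\bar\xi)=\Theta(\xi)$.

**Lemma 5.** Suppose that $\Theta(\xi)\le0$.

1. If $c>0$ and $\Theta(-c\xi)\le0$, then $c|\xi|^2\le1$.
2. If $\operatorname{Re}\xi\ge0$, then $|\xi|\le1$.

*Proof.* (1) For $\xi\neq0$, Lemma 4(3) and a shift of $\theta$ give
$$\Theta(\xi)=-|\xi|^p\,\Theta(-1/\xi)=-|\xi|^p\,\Theta(-\xi/|\xi|^2).$$
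If $c|\xi|^2>1$, then $-\xi/|\xi|^2$ lies strictly between $0$ and $-c\xi$. By convexity $\Theta$ is negative there. This gives $\Theta(\xi)>0$, a contradiction.

(2) By (1), it suffices to show that $\Theta(-\xi)\le\Theta(\xi)$ for every $\xi=\xi_1+i\xi_2$ with $\xi_1\ge0$. By continuity we may assume $\xi_2\neq0$.

By homogeneity, $\Theta(\xi)$ is a fixed positive multiple of $\mathbb EH(X,\xi_1X+\xi_2Y)$, where $X,Y$ are independent standard Gaussians. The density $\varrho(a,b)$ of $(X,\xi_1X+\xi_2Y)$ is proportional to
$$\exp\big(-a^2/2-(b-\xi_1a)^2/(2\xi_2^2)\big).$$
So $\varrho(a,b)\ge\varrho(a,-b)$ when $ab\ge0$. The difference $\Theta(\xi)-\Theta(-\xi)$ is a positive multiple of
$$\iint_{ab>0}\big(H(a,b)-H(a,-b)\big)\big(\varrho(a,b)-\varrho(a,-b)\big)\,da\,db,$$
which is nonnegative by Lemma 4(4). ∎

*Proof of Theorem C.* For (C1), it suffices by scaling to show that $v_{\mathbb R}(T)<M$ implies $v_{\mathbb C}(T)\le1$. Write the diagonal entries as $T_{jj}=Md_j$, so that $|d_j|<1$. For $x\in\mathbb R^m$ put
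$$b_j=\frac{(Tx)_j-Md_jx_j}{1-d_j}.$$
Choose independent variables $Z_j$ as in Lemma 4(1), one for each pair $(x_j,b_j)$. Independence gives $\mathbb E(Z_k\,JZ_j)=x_k\,\mathbb E JZ_j$ for $k\ne j$. Therefore
$$0\ge\mathbb E\big(\langle TZ,JZ\rangle-M\|Z\|^p\big)=\sum_j(1-d_j)\,\mathbb Eh(Z_j,b_j)=\sum_j(1-d_j)H(x_j,b_j).$$

Let $z\in\mathbb C^m$ be a unit vector with no zero coordinate. Substitute $x=\operatorname{Re}(e^{i\theta}z)$ and average over $\theta$:
$$\sum_j(1-d_j)|z_j|^p\,\Theta\Big(\frac{(Tz)_j/z_j-Md_j}{1-d_j}\Big)\le0.$$
Put $\zeta=\langle Tz,Jz\rangle$, $d=\sum d_j|z_j|^p$ and $w=\zeta-Md$. Jensen's inequality, applied for $T$ and for $-T$, gives
$$\Theta\Big(\frac w{1-d}\Big)\le0,\qquad\Theta\Big(\frac{-w}{1+d}\Big)\le0.$$
Replacing $T$ by $-T$ if necessary, assume $\operatorname{Re}w\ge0$.

- If $d\ge0$, Lemma 5(2) gives $|w|\le1-d$. So $|\zeta|\le1-d+Md\le1$.
- If $d<0$, Lemma 5(1) gives $|w|^2\le1-d^2$. So $|\zeta|^2\le|w|^2+M^2d^2\le1$.

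By density, $v_{\mathbb C}(T)\le1$. This proves (C1).

The quarter-turn rotation, extended by zero, has $v_{\mathbb R}=M$ and has the eigenvalue $i$. So the constant is sharp. Finally, the complex norm of $T$ is at least its real norm, so (C1) gives $n_{\mathbb R}(p)\ge M\,n_{\mathbb C}(p)$. ∎

In particular, the conjectured real constant $M_p$ is exactly right, in every dimension $m\ge2$, if the operator norm is replaced by the spectral radius.

*Proof of (B2).* Let $T$ be real with $\|T\|=1$, and put $v=v_{\mathbb R}(T)$. Take unit vectors $x$ and $y=Tx$. Put $z=x+iy$, $r=|z|$ and $R=\|z\|^p\le2^{p/2}$. Products below are coordinatewise. Applying (C1) to the imaginary part of $\langle Tz,Jz\rangle$ gives
$$\sum r^{p-2}(y\,Tx-x\,Ty)\le vR/M.\tag{3}$$

Let $u_\pm=(x\pm y)/\sqrt2$. Since $u_+^2+u_-^2=r^2$, we have $\|u_+\|^p+\|u_-\|^p\le R$. Since $0\le s-s^{p-1}\le2M$ on $[0,1]$, we also have $|r^{p-2}u_\pm-Ju_\pm|\le2Mr^{p-1}$. By Hölder's inequality,
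$$\sum r^{p-2}(y\,Tx+x\,Ty)=\sum r^{p-2}(u_+Tu_+-u_-Tu_-)\le(v+4M)R.\tag{4}$$

Add (3) and (4), and use $\sum r^{p-2}y\,Tx\ge\sum|y|^p=1$. This gives $2\le(v/M+v+4M)2^{p/2}$. Hence
$$M\,\frac{2^{1-p/2}-4M}{1+M}\le n_{\mathbb R}(p)\le M.$$
Expanding the definition of $M_p$ in $p-2$, uniformly in $t$, gives $M=c_0(p-2)+O((p-2)^2)$. This proves (B2). ∎

## 5. Large $p$

**Proposition 6.** For $0<t<1$,
$$n_{\mathbb K}(p,m)\ge2^{-1/p}\big(ct-4Nt^{p-1}\big)$$
in each of the following cases:

1. $\mathbb K=\mathbb R$, $N=2$ and $c=1$.
2. $\mathbb K=\mathbb C$, $N=m$ and $c=1$.
3. $\mathbb K=\mathbb C$, $N\ge2$ is any integer, and $c=\cos(\pi/N)$.

*Proof.* Let $\|T\|=1$ and $v=v(T)$. Take unit vectors $x^0$ and $y=Tx^0$. As in [MMP2], we first enlarge the modulus of $x^0$. Put $\rho=\max(|x^0|,|y|)$. On the set $\{|x|\le\rho\}$, the linear functional $x\mapsto\langle Tx,Jy\rangle$ attains its maximal modulus at some $x$ with $|x|=\rho$. For this $x$,
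$$|y|\le|x|,\qquad\|x\|^p\le2,\qquad\sum_j|(Tx)_j||y_j|^{p-1}\ge1.$$

Let $S$ be a set of coordinates. Put $u=1_Sx$, $u'=x-u$ and $z=u+\tau tu'$, where $|\tau|=1$. Since $Jz=Ju+\bar\tau t^{p-1}Ju'$,
$$|\langle Tz,Ju\rangle|\le v\|z\|^p+t^{p-1}\|z\|\|u'\|^{p-1}\le v\|u\|^p+4t^{p-1}.$$
For a suitable $\tau\in\mathbb K$, the left side equals $|\langle Tu,Ju\rangle|+t|\langle Tu',Ju\rangle|$. Hence
$$t\,\Big|\sum_{j\in S}(Tx)_jJx_j\Big|\le v\sum_{j\in S}|x_j|^p+4t^{p-1}.\tag{5}$$

Every set $E$ of coordinates splits into at most $N$ sets $S$ on which
$$\Big|\sum_{j\in S}(Tx)_jJx_j\Big|\ge c\sum_{j\in S}|(Tx)_j||x_j|^{p-1}.$$
In case 1, split by the sign of $(Tx)_jJx_j$. In case 2, split into singletons. In case 3, split by the argument of $(Tx)_jJx_j$, using $N$ equal arcs. Summing (5) gives
$$ct\sum_{j\in E}|(Tx)_j||x_j|^{p-1}\le v\sum_{j\in E}|x_j|^p+4Nt^{p-1}.$$
Take $E=\{j:|y_j|^{p-1}>s|x_j|^{p-1}\}$ and integrate over $0<s<1$. By Hölder's inequality,
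$$ct\le v\sum_j|x_j||y_j|^{p-1}+4Nt^{p-1}\le2^{1/p}v+4Nt^{p-1}.\qquad∎$$

Let $L=\log p$. Choose $t^{p-1}=1/(Np)$, and in case 3 take $N=\lceil\sqrt p\,\rceil$. As $p\to\infty$ we obtain, with absolute implied constants,
$$p\,(1-n_{\mathbb R}(p))\le L+O(1),\tag{6}$$
$$p\,(1-n_{\mathbb C}(p,m))\le L+\log m+O(1)\qquad(m\le p),\tag{7}$$
$$p\,(1-n_{\mathbb C}(p))\le\tfrac32L+O(1).\tag{8}$$
Since $n_{\mathbb R}(p)\le\kappa_p\le p^{-1/p}$, (6) proves (B3). It remains to show that the coefficient $\frac32$ in (8) is sharp.

**Proposition 7.** As $p\to\infty$,
$$p\,(1-n_{\mathbb C}(p))\ge\tfrac32L-3\log L-O(1).$$

*Proof.* Let $p\ge4$, $\eta=1/L$ and $\gamma=2L^2/p$. On complex $L_p$ of the circle with normalized measure, define
$$(Tf)(\theta)=e^{i\theta}\Big((1-\eta)\int f+\eta f(\theta)\Big).$$
Then $\|T\|=1$. For $\|f\|_p=1$,
$$|\langle Tf,Jf\rangle|\le(1-\eta)PQ+\eta R,\tag{9}$$
where $P=\int|f|$, $Q=\int|f|^{p-1}$ and $R=\big|\int e^{i\theta}|f|^p\big|$ are all at most $1$.

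If $R\le1-\gamma$, the right side of (9) is at most $1-2L/p$, which is enough.

Suppose $R>1-\gamma$. Translating $f$ does not change $P$, $Q$ or $R$. So we may assume $\int\varphi|f|^p\le\gamma$, where $\varphi=1-\cos\theta$. By Hölder's inequality,
$$P\le\gamma^{1/p}\Big(\int\varphi^{-1/(p-1)}\Big)^{(p-1)/p}\le(C_0\gamma)^{1/p},\qquad C_0=\Big(\int\varphi^{-1/3}\Big)^3<\infty.$$

Next let $\psi=1+\varphi/(p\gamma)$. Then $\int\psi|f|^p\le1+1/p$. Bernoulli's inequality gives
$$\int\psi^{-(p-1)}\le\int\Big(1+\frac\varphi{2\gamma}\Big)^{-1}=(1+1/\gamma)^{-1/2}\le\sqrt\gamma.$$
By Hölder's inequality again,
$$Q\le\Big(\int\psi|f|^p\Big)^{1/q}\Big(\int\psi^{-(p-1)}\Big)^{1/p}\le(1+1/p)\,\gamma^{1/(2p)}.$$
Consequently
$$PQ\le(1+1/p)\,(C_0\gamma^{3/2})^{1/p}=1-\frac{\frac32L-3\log L}{p}+O(1/p).$$
Since $\eta=1/L$, the right side of (9) satisfies a bound of the same form. The bound is uniform in $f$, and $n_{\mathbb C}(p)\le v(T)$. ∎

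Proposition 7 and (8) prove (B4).

Finally, if $m\le\sqrt p/L^4$, then (7) gives
$$p\,(1-n_{\mathbb C}(p,m))\le\tfrac32L-4\log L+O(1).$$
Comparing with Proposition 7, we get $n_{\mathbb C}(p)<n_{\mathbb C}(p,m)$ for all large $p$, uniformly in such $m$. This completes the proof of Theorem A.

## References

[BK] H. F. Bohnenblust and S. Karlin, *Geometrical properties of the unit sphere of Banach algebras*, Ann. of Math. 62 (1955), 217–229.

[Ch] R. Chiclana, *The numerical index of two-dimensional real $\ell_p$ spaces*, arXiv:2606.01675.

[DMPW] J. Duncan, C. M. McGregor, J. D. Pryce and A. J. White, *The numerical index of a normed space*, J. London Math. Soc. (2) 2 (1970), 481–488.

[EK] E. Ed-Dari and M. A. Khamsi, *The numerical index of the $L_p$ space*, Proc. Amer. Math. Soc. 134 (2006), 2019–2025.

[KMMPQ] V. Kadets, M. Martín, J. Merí, A. Pérez and A. Quero, *On the numerical index with respect to an operator*, Dissertationes Math. 547 (2020). Numbering follows the May 2019 preprint.

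[KMP] V. Kadets, M. Martín and R. Payá, *Recent progress and open questions on the numerical index of Banach spaces*, RACSAM 100 (2006), 155–182.

[MMP1] M. Martín, J. Merí and M. Popov, *On the numerical index of real $L_p(\mu)$-spaces*, Israel J. Math. 184 (2011); arXiv:0903.2704.

[MMP2] M. Martín, J. Merí and M. Popov, *On the numerical radius of operators in Lebesgue spaces*, J. Funct. Anal. 261 (2011); arXiv:1011.4785.

[MMPR] M. Martín, J. Merí, M. Popov and B. Randrianantoanina, *Numerical index of absolute sums of Banach spaces*, J. Math. Anal. Appl. 375 (2011).

[MR] A. J. Macintyre and W. W. Rogosinski, *Extremum problems in the theory of analytic functions*, Acta Math. 82 (1950), 275–325.

[Pe] M. A. Perelmuter, *A strict numerical-index bound for complex Lebesgue spaces*, arXiv:2611.39571.
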